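\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\par\medskip\noindent\textbf{Remark}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Periods in genus one and binomial harmonic sums]{Periods of moduli spaces in genus one\\ and series involving central binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

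\thanks{\textit{Keywords}: Moduli of curves, periods, iterated Eisenstein integrals, multiple zeta values, binomial harmonic sums. \textit{MSC 2020}: 11F67, 14H10, 11M32; 11B65, 12H05.}

\begin{abstract}
We prove a genus-one counterpart of Brown's theorem on the periods of $\Mb_{0,n}$. Every period of $\Mb_{1,n}$ relative to boundary divisors is a linear combination of $1$ and of regularized one-dimensional integrals
\[\int_{i\infty}^0 f(z)\,z^j\,I(z)\,dz,\]
where $f$ is a weakly holomorphic modular form and $I$ is an iterated integral of Eisenstein series. The coefficients are polynomials in multiple zeta values and $(2\pi i)^{\pm1}$. We also show that a power series built from $\binom{2k}k^{\mathscr N}$ and harmonic numbers is expressible through elliptic integrals and quadratures if and only if $|\mathscr N|\le3$. This answers, in the negative, a question of Sun and Zhou on modular parametrizations for $\mathscr N=\pm5,\pm7$.
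\end{abstract}

\maketitle

\section{Introduction}

Sun and Zhou \cite{SZ} have used Eichler integrals of Eisenstein series to prove identities such as
\begin{align}
\sum_{k=0}^\infty\binom{2k}k^3\left[\mathsf H_{2k}^{(3)}-\frac{43}{352}\mathsf H_k^{(3)}\right]\frac{42k+5}{4096^k}=\frac{555\zeta(3)}{77\pi}-\frac{32G}{11},
\end{align}
where $\mathsf H_k^{(r)}=\sum_{0<n\le k}n^{-r}$ and $G$ is Catalan's constant. Such series are assembled from the \textit{binomial harmonic sums}
\begin{align}\label{eq:S}
S(T)=\sum_{k=1}^\infty\frac{\binom{2k}k^{\mathscr N}}{k^s(2k-1)^{s'}}\left(\frac T{4^{\mathscr N}}\right)^k\prod_j\mathsf H_k^{(r_j)}\prod_{j'}\mathsf H_{2k}^{(r'_{j'})},\qquad \mathscr N,s,s'\in\Z.
\end{align}
For $|\mathscr N|\le1$, these reduce to multiple polylogarithms \cite{Zhou}, which belong to the moduli spaces of curves of genus zero. For larger $|\mathscr N|$, the outlook of \cite[\S4.3]{SZ} points to genus one. There the complete elliptic integral $\mathbf K$ replaces the logarithm, and evaluations tend to end in one-dimensional integrals like
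\begin{align}\label{eq:z5}
\zeta(5)=\frac8{93}\int_0^1(1-2t)\big[\mathbf K\big(\sqrt{1-t}\big)\big]^4\,dt.
\end{align}
Two problems arise. Which numbers do the moduli spaces of genus one produce? And for which $\mathscr N$ is $S(T)$ an elliptic object at all? Sun and Zhou ask in particular about modular parametrizations for $\mathscr N\in\{\pm5,\pm7\}$.

The first problem has the following background. In genus zero, Goncharov and Manin \cite{GM} conjectured, and Brown \cite{Br09} proved, that the periods of $\Mb_{0,n}$ are $\Q[2\pi i]$-linear combinations of multiple zeta values. Tosi \cite{Tosi} has extended this to a class of hyperplane arrangements. In genus one, Brown and Levin \cite{BL} treated the configuration spaces of a fixed elliptic curve. Manin \cite{Manin}, Hain \cite{Hain16} and Brown \cite{MMV} developed iterated integrals on $\mathcal M_{1,1}$, whose values are called multiple modular values. Hain and Matsumoto \cite{HM} studied the mixed motivic sheaves on $\mathcal M_{1,n}$, and Brown and Fonseca \cite{BF} used particular motives of $\Mb_{1,n}$ to study higher Green's functions. We know of no earlier description of all the periods of $\Mb_{1,n}$.

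To state ours, put $q=e^{2\pi iz}$ and $\log q=2\pi iz$ on the upper half-plane. Let $M_\kappa^!$ be the space of weakly holomorphic modular forms of weight $\kappa\ge2$ for $\SL_2(\Z)$ with rational Fourier coefficients. We use the differentials
\begin{align}\label{eq:letters}
\omega_{f,j}=f(z)\log^jq\,\frac{dq}q,\qquad f\in M^!_\kappa,\quad 0\le j\le\kappa-2,
\end{align}
and call $\omega_{f,j}$ \textit{Eisenstein} if $f$ is the Eisenstein series $E_\kappa$ with $\kappa\ge4$. Let $\CT$ extract the coefficient of $q^0\log^0q$ from an element of $\C((q))[\log q]$. Starting from $I(\varnothing;z)=1$, define iterated integrals in $\Q((q))[\log q]$ by
\begin{align}
dI(\omega_0,\dots,\omega_r;z)=\omega_0\,I(\omega_1,\dots,\omega_r;z),\qquad \CT I(\omega_0,\dots,\omega_r;z)=0.
\end{align}
The substitution $z\mapsto-1/z$ turns $\omega_{f,j}$ into a constant multiple of $\omega_{f,\kappa-2-j}$. So, by induction, it turns each $I$ into an element of $\C((q))[\log q]$, and we may set
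\begin{align}
\Lambda(\omega_0,\dots,\omega_r)=\CT I(\omega_0,\dots,\omega_r;-1/z).
\end{align}
This is the regularized value of $\int_{i\infty}^0\omega_0\,I(\omega_1,\dots,\omega_r;z)$. For instance, $\Lambda(\omega_{f,j})=(-1)^jj!\,L(f,j+1)$ for a cusp form $f$.

Let $\mathscr Z$ be the $\Q$-algebra generated by the multiple zeta values and $(2\pi i)^{\pm1}$. Let $\mathscr M\subset\C$ be the $\mathscr Z$-module spanned by $1$ and the numbers
\begin{align}\label{eq:gens}
\Lambda(\omega_0,\omega_1,\dots,\omega_r),\qquad r\ge0,\quad \omega_0\text{ arbitrary},\quad\omega_1,\dots,\omega_r\text{ Eisenstein}.
\end{align}

\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $A$ and $B$ be unions of boundary divisors of the stack $\Mb_{1,n}$ over $\Q$, with no common component.
\begin{enumerate}
\item[(a)] In every degree $m$, the period pairing
\[H^m_{\dR}\big(\Mb_{1,n}\smallsetminus A,\,B\smallsetminus A\big)\otimes H_m\big(\Mb_{1,n}\smallsetminus A,\,B\smallsetminus A;\Q\big)\longrightarrow\C\]
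takes its values in $\mathscr M$.
\item[(b)] In particular, if $\omega$ is an algebraic $n$-form over $\Q$ that is regular off $A$, and $\sigma$ is an $n$-chain avoiding $A$ with boundary in $B$, then $\int_\sigma\omega\in\mathscr M$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the variable $t=\lambda(z)$, the differential $\omega_{f,j}$ becomes
\[R(t)\big[\mathbf K\big(\sqrt t\big)\big]^{\kappa-2-j}\big[\mathbf K\big(\sqrt{1-t}\big)\big]^j\,dt,\qquad R\in\Q(t),\]
up to powers of $\pi$ and $i$. Thus all these $n$-dimensional periods reduce to single integrals of the shape \eqref{eq:z5}, weighted by iterated Eichler integrals of Eisenstein series.
\end{remark}

\begin{remark}
By Saad's theorem \cite{Saad}, multiple zeta values are themselves values of iterated Eisenstein integrals. So all the periods in Theorem~\ref{thm:main} are multiple modular values, once $2\pi i$ is inverted. The theorem says more: a form other than an Eisenstein series enters at most once, in the last integration. Cusp forms do occur, starting with $\Delta$ in $H^{11}(\Mb_{1,11})$.
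\end{remark}

For the second problem, we follow Singer \cite{Singer}. An analytic germ is \textit{Eulerian} if it lies in a differential field reached from $\C(T)$ in finitely many steps, each of which adjoins an algebraic element or solutions of a homogeneous linear differential equation of order at most two. Quadratures and exponentials are steps of this kind. If $T$ is a nonconstant modular function of $z$, then $z$, $q$, all quasimodular forms and all their iterated integrals are Eulerian functions of $T$. Hence so is every series with a modular parametrization like those in \cite[Theorems 1.1 and 1.2]{SZ}.

\begin{theorem}\label{thm:sums}
Let $S(T)$ be any series of the form \eqref{eq:S}.
\begin{enumerate}
\item[(a)] If $|\mathscr N|\le3$, then $S$ is obtained from algebraic functions and complete elliptic integrals by arithmetic operations, differentiations and quadratures.
\item[(b)] If $|\mathscr N|\ge4$, then $S$ is not Eulerian.
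\end{enumerate}
\end{theorem}

In \S\ref{sec:cells}, we study connections on the boundary strata of $\Mb_{1,n}$. In \S\ref{sec:periods}, we prove Theorem~\ref{thm:main}. The proof represents each de Rham class by horizontal sections of auxiliary connections, and then computes the monodromy of these connections on strata of dimension one. The idea that such strata should govern everything goes back to Grothendieck \cite{Esquisse}. In \S\ref{sec:sums}, we prove Theorem~\ref{thm:sums} by differential Galois theory. Some limitations and open problems are collected in \S\ref{sec:outlook}.

\section{Connections on the boundary strata of $\Mb_{1,n}$}\label{sec:cells}

In \S\ref{subsec:cells}, we introduce strata, connections and base points. In \S\ref{subsec:good}, we express de Rham cohomology through Tannaka groups. In \S\ref{subsec:small}, we treat the strata of dimension at most one.

\subsection{Cells, logarithmic connections, and base points}\label{subsec:cells}

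Write $X=\Mb_{1,n}$ and $X_1=\Mb_{1,1}$, and let $\pr:X\to X_1$ forget all marked points but the first. The local branches of the boundary at a stable curve correspond to its nodes $e$. We denote their local equations by $t_e$.

Let $D^{p,r}$ classify stable curves together with ordered lists of $p$ \textit{framed} nodes and $r$ \textit{plain} nodes, all distinct. A \textit{cell} is a connected component $Y$ of some $D^{p,r}$. It is smooth and proper over $\Q$, of dimension $d=n-p-r$. We give it the logarithmic structure generated by the $t_e$ for all nodes that are not plain. Thus $\Omega^1_Y$ is generated by the ordinary differentials and by the symbols $d\log t_e$ for these nodes. A \textit{morphism} of cells forgets some framed nodes, makes some framed nodes plain, and reorders the lists.

The Kato--Nakayama space $Y^{\log}$ is obtained from $Y(\C)$ by adding a coordinate $\arg t_e$ wherever such a $t_e$ vanishes. It is a compact orbifold with corners, of real dimension $2d+p$. Its interior is a principal $(S^1)^p$-bundle over the locus $Y^\circ$ of curves with no further nodes. There are two kinds of cells.
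\begin{itemize}
\item $Y$ is \textit{elliptic} if all the chosen nodes are separating. Then $Y^\circ=\mathcal M_{1,b}\times\prod\mathcal M_{0,a}$.
\item Otherwise $Y$ is \textit{rational}. Then $Y^\circ=\prod\mathcal M_{0,a}$, divided by $\Z/2$ if the dual graph has a loop.
\end{itemize}
Forget the circles one at a time, then the special points on the rational components, and then those on the elliptic component. Keep the two branches of a loop throughout. This gives a tower of fibrations whose fibres are circles or punctured hyperbolic curves. Consequently $Y^{\log}$ has a contractible universal cover, and its fundamental group $\Gamma_Y=\Gamma_\ell$ sits in exact sequences
\begin{align}\label{eq:tower}
1\to F_i\to\Gamma_i\to\Gamma_{i-1}\to1\qquad(1\le i\le\ell),
\end{align}
with each $F_i$ free of finite rank. The group $\Gamma_0$ is $\SL_2(\Z)$ for an elliptic cell, and has order at most $2$ for a rational cell. In both cases, $\Gamma_Y$ has rational cohomological dimension at most $d+p$.

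The \textit{basic} representations of $\Gamma_i$ are those inflated from the $\Sym^m\C^2$ in the elliptic case, and from the characters of $\Gamma_0$ in the rational case. They are irreducible and self-dual. A finite-dimensional representation is \textit{admissible} if its composition factors are basic. Each $H^1(F_i,\C)$ is admissible, since it is built from the cohomology of an elliptic curve or of a circle, and from classes attached to punctures.

Let $\mathcal H$ be the Gauss--Manin connection of the universal elliptic curve, extended to $X_1$ with nilpotent residue. The basic representations come from connections over $\Q$. These are the $\pr^*\Sym^m\mathcal H$ on an elliptic cell. On a rational cell they are $\mathcal O$ and, if there is a loop, the rank-one connection of the double cover.

Let $\mathcal C(Y)$ be the category of integrable connections $V\to V\otimes\Omega_Y^1$ over $\Q$ that are iterated extensions of basic ones. Pullback along morphisms of cells preserves these categories, because the restriction of $\mathcal H$ to the cusp is an extension of the sign character by itself. If no plain node of $Y$ is non-separating, then $\pr$ is a logarithmic morphism on $Y$, and $\pr^*$ maps $\mathcal C(X_1)$ to $\mathcal C(Y)$.

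Let $\mathcal O^{\log}$ be the sheaf on $Y^{\log}$ obtained by adjoining the $\log t_e$ to the holomorphic functions. For $V\in\mathcal C(Y)$, the horizontal sections of $V\otimes\mathcal O^{\log}$ form a local system $\mathbb V$ of the same rank. We use the comparison theorem of Kato and Nakayama \cite{KN,IKN}: the inclusions
\begin{align}\label{eq:KN}
\mathbb V\longrightarrow V\otimes\Omega^\bullet_Y\otimes\mathcal O^{\log}\longleftarrow V\otimes\Omega^\bullet_Y
\end{align}
induce quasi-isomorphisms after derived direct image to $Y(\C)$. With GAGA, this gives
\begin{align}\label{eq:comp}
H^*_{\dR}(Y,V)\otimes\C\cong H^*(Y^{\log},\mathbb V)=H^*(\Gamma_Y,\mathbb V).
\end{align}
In particular, the basic connections are absolutely simple, and $\mathcal C(Y)$ is Tannakian. All these statements extend to ind-objects.

We now fix tangential base points, as in \cite{Deligne}. A stable curve with $n$ nodes is made of copies of $(\mathbb P^1;0,1,\infty)$. It is therefore defined over $\Z$, with deformation ring $\Z[[t_e]]_e$. A \textit{base point} of $X$ is such a curve with a choice of the parameters $t_e$, up to units of constant term $1$. So only the signs of the $t_e$ are being chosen. A base point $b$ of $Y$ is a lift of a base point of $X$, and every cell has one.

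The conditions $\arg t_e=0$ define a point of $Y^{\log}$ over $b$. Setting all $t_e$ and $\log t_e$ to zero identifies the stalk of $\mathbb V$ there with $V_b\otimes\C$. We call the elements of $V_b$ \textit{rational}. These identifications are compatible with morphisms of cells. They are also compatible with $\pr$, because $q$ pulls back to a unit of $\Z[[t_e]]_e$ times the product of the $t_e$ over the non-separating nodes.

\subsection{De Rham cohomology and Tannaka groups}\label{subsec:good}

Let $\mathcal G_Y$ be the Tannaka group of $\mathcal C(Y)$ at a base point. The following argument adapts Serre's treatment of good groups \cite[I, \S2.6]{Serre}.

\begin{proposition}\label{prop:good}
\begin{enumerate}
\item[(a)] For $V\in\Ind\mathcal C(Y)$, we have $H^*_{\dR}(Y,V)=H^*(\mathcal G_Y,V)$.
\item[(b)] The group $\mathcal G_Y\otimes\C$ is the Tannaka group of the admissible representations of $\Gamma_Y$.
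\end{enumerate}
\end{proposition}

\begin{proof}
Call a union $M$ of admissible representations of $\Gamma_i$ \textit{saturated} if $H^1(\Gamma_i,M\otimes U)=0$ for all basic $U$. This means that $M$ is injective among such unions. We claim that then $H^m(\Gamma_i,M\otimes U)=0$ for all $m\ge1$.

For $i=0$ this is clear, as $\Gamma_0$ has rational cohomological dimension at most $1$. For $i>0$, write $F=F_i$. Since $F$ acts trivially on $U$, we have an exact sequence
\begin{align*}
0&\to H^1(\Gamma_{i-1},M^F\otimes U)\to H^1(\Gamma_i,M\otimes U)\\
&\to H^0\big(\Gamma_{i-1},H^1(F,M)\otimes U\big)\to H^2(\Gamma_{i-1},M^F\otimes U).
\end{align*}
It shows that $M^F$ is saturated. By induction the last term vanishes, and hence so does the third, for every $U$. Now $H^1(F,M)$ is a union of admissible representations, and it has no basic subrepresentation. So it is zero. As $F$ is free, we get $H^m(\Gamma_i,M\otimes U)=H^m(\Gamma_{i-1},M^F\otimes U)=0$, which proves the claim.

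(a) Let $I$ be injective in $\Ind\mathcal C(Y)$. Since $\mathcal C(Y)$ is closed under extensions, $H^1_{\dR}(Y,I\otimes U)=\operatorname{Ext}^1(U,I)=0$ for all basic $U$. By \eqref{eq:comp}, the monodromy representation of $I$ is saturated. The claim then gives $H^m_{\dR}(Y,I)=0$ for $m>0$. So de Rham cohomology is the derived functor of $H^0$.

(b) Let $\mathcal G'$ be the Tannaka group of the admissible representations. Monodromy gives a map $\mathcal O(\mathcal G_Y)\otimes\C\to\mathcal O(\mathcal G')$ of $\mathcal G'$-modules, and both sides are injective. By \eqref{eq:comp} in degree zero, applying $\Hom(U,-)$ to this map gives the identity of $U_b^\vee\otimes\C$ for each basic $U$. A map between injective modules that is bijective on socles is an isomorphism.
\end{proof}

\subsection{Cells of dimension at most one}\label{subsec:small}

Suppose $d\le1$, and pass to the double cover if the dual graph has a loop. The underlying stack is then a point, $\Mb_{0,4}$ or $X_1$.

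For a framed node $e$, the parameter $t_e$ is a local generator of the tensor product of the cotangent lines to the two branches. The twelfth power of this line bundle is trivial on $Y^\circ$ over $\Z$. Indeed, cotangent lines are trivial on $\mathcal M_{0,3}$ and $\mathcal M_{0,4}$, and we have $\Delta$ on $\mathcal M_{1,1}$. Choose a trivialization $u_e$. Units of $\Z((x))$ have leading coefficient $\pm1$, so near each base point
\begin{align}\label{eq:u}
u_e=\pm t_e^{12}x^a\big(1+O(x)\big),\qquad a\in\Z,
\end{align}
where $x$ is the parameter of the remaining node, if there is one.

The closed forms $d\log u_e$ split off the framed directions of $\Omega_Y^1$. So every $V\in\mathcal C(Y)$ has a decomposition
\begin{align}\label{eq:split}
\nabla=\nabla_0+\sum_eN_e\,d\log u_e.
\end{align}
Here $V_0=(V,\nabla_0)$ is an ordinary logarithmic connection on the underlying stack, with the same graded pieces as $V$. By integrability, the $N_e$ are commuting horizontal endomorphisms. They are nilpotent, since they vanish on the graded pieces. The functor $V\mapsto V_0$ is an exact tensor functor.

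The horizontal sections of $V$ are those of $V_0$ multiplied by $\exp(-\sum N_e\log u_e)$. By \eqref{eq:u}, each branch of $\log u_e$ has constant term in $\pi i\Z$ at a base point. Hence, along any path between base points,
\begin{align}\label{eq:transport}
\text{transport in }V=(\text{transport in }V_0)\cdot\exp\Big(\pi i\sum_em_eN_e\Big),\qquad m_e\in\Z.
\end{align}

Now let $Y$ be elliptic of dimension one. Let $\mathbb T$ be a torus with one boundary component, thought of as the elliptic component with a disc removed around its special point. Its mapping class group is the braid group $B_3$, and there is a natural map $B_3\to\Gamma_Y$. The abelianization $\deg:B_3\to\Z$ sends the boundary twist $\delta$ to $12$, and $B_3/\langle\delta\rangle=\SL_2(\Z)$. For a representation $\rho$ of $B_3$ with $\rho(\delta)$ unipotent, put
\begin{align}\label{eq:rho0}
\rho_0(\gamma)=\rho(\gamma)\,\rho(\delta)^{-\deg(\gamma)/12}.
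\end{align}
If $\rho$ is the monodromy of $V$ restricted to $B_3$, then $\rho_0$ is the monodromy of $V_0$. Indeed, the winding numbers of the $u_e$ are multiples of $\deg$ on $B_3$, so the two monodromies differ by a factor $\exp(\deg(\gamma)N)$. Taking $\gamma=\delta$ determines $N$.

\section{Periods of $\Mb_{1,n}$ and iterated Eisenstein integrals}\label{sec:periods}

In \S\ref{subsec:eis}, we introduce a category of connections on $X_1$ whose extension classes have periods in $\mathscr M$. In \S\ref{subsec:eiscells}, we carry it over to all cells. In \S\ref{subsec:proof}, we build resolutions from it and prove Theorem~\ref{thm:main}.

\subsection{Eisenstein connections and one further integration}\label{subsec:eis}

On the Tate curve, $\mathcal H$ has a frame $\mathsf a,\mathsf w$ over $\Q[[q]]$, where $\mathsf w$ spans the Hodge line, $\nabla\mathsf a=0$ and $\nabla\mathsf w=\mathsf a\,dq/q$. Thus $\mathsf a$ and $\mathsf b=\mathsf w-\mathsf a\log q$ are horizontal, and
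\begin{align}\label{eq:binom}
f\,\mathsf w^{\kappa-2}\frac{dq}q=\sum_j\binom{\kappa-2}j\,\omega_{f,j}\,\mathsf a^j\mathsf b^{\kappa-2-j},\qquad f\in M_\kappa^!.
\end{align}
Let $b$ be the base point of $X_1$ with parameter $q$. A horizontal section is rational at $b$ exactly when its coordinates in an algebraic frame lie in $\Q((q))[\log q]$. This criterion also makes sense for connections given only on $\mathcal M_{1,1}$.

We need the elliptic KZB connection of Calaque--Enriquez--Etingof \cite{CEE} and Levin--Racinet \cite{LR}. The following two facts are established in \cite[Parts 2--4]{HainKZB}; see also \cite{Enriquez,Saad}. Let $\mathfrak p$ be the completed free Lie algebra on $\mathcal H$.
\begin{enumerate}
\item[(K1)] There is a connection on $\mathfrak p$, defined over $\Q$, of the form
\begin{align}\label{eq:KZB}
\nabla=\nabla_{\mathcal H}-\sum_{\kappa\ge4}E_\kappa\,\epsilon_\kappa(\mathsf w^{\kappa-2})\frac{dq}q,
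\end{align}
where $\epsilon_\kappa$ is an $\SL_2$-equivariant map from $\Sym^{\kappa-2}\mathcal H$ to the derivations of $\mathfrak p$ that raise the degree by $\kappa$.
\item[(K2)] Let $\rho$ be the action of $B_3$ on the complex Malcev Lie algebra of $\pi_1(\mathbb T)$. This Lie algebra is isomorphic to $\mathfrak p_b\widehat\otimes\C$, in such a way that $\rho_0$ becomes the monodromy of \eqref{eq:KZB}. The logarithms of the two standard generators become Lie series with coefficients in $\mathscr Z$, whose linear terms form a basis of $\mathcal H_b\otimes\mathscr Z$.
\end{enumerate}
In \cite{HainKZB}, the connection lives on the $\mathbb G_m$-bundle $\mathcal M_{1,\vec1}$ and has an additional term of weight $2$. That term is the one removed in \eqref{eq:split} and \eqref{eq:rho0}.

Let $\mathcal E\subset\mathcal C(X_1)$ be the Tannakian subcategory generated by the nilpotent quotients of $\mathfrak p$. Each of its objects is a subquotient of a graded bundle $P=\bigoplus\Sym^{m}\mathcal H$ with a connection of the shape \eqref{eq:KZB}, in which the $\epsilon_\kappa$ raise the degree.

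\begin{lemma}\label{lm:one}
Let $V\in\mathcal E$.
\begin{enumerate}
\item[(a)] The transports of $V$ between base points have entries in $\mathscr Z$.
\item[(b)] Let $0\to V\to W\to\mathcal O\to0$ be an extension of connections on $\mathcal M_{1,1}$ over $\Q$, and let $w$ be a rational horizontal lift of $1$. Then $\gamma w-w\in V_b\otimes\mathscr M$ for all $\gamma\in\SL_2(\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two Lie series in (K2) freely generate $\mathfrak p_b\widehat\otimes\mathscr Z$, and $\rho_0$ acts on them by Lie series with rational coefficients. So the monodromy of $\mathfrak p$ has entries in $\mathscr Z$. This property passes to tensor products, duals and subquotients. The base point with parameter $-q$ is reached by a transport $\exp(\pi iN)$, with $N$ rational and nilpotent.

(b) By (a), the choice of $w$ does not matter. Global sections are exact on $\mathcal M_{1,1}$, so the extension is given by a global form $\eta$ with values in $V$. If $V=V_1/V_2$ with $V_1\subset P$, then $\eta$ lifts to a form with values in $V_1$. We may therefore assume $V=P$.

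We are free to change $\eta$ by an exact form. The Kodaira--Spencer map identifies each graded piece of the Hodge filtration of $\Sym^m\mathcal H$, except the lowest, with the next lower piece tensored with $\Omega^1$. So, modulo $\nabla_{\mathcal H}$-exact forms, a form with values in $\Sym^m\mathcal H$ equals $f\mathsf w^m\,dq/q$ for some $f\in M^!_{m+2}$ (cf.\ \cite{BrHa}). As the $\epsilon_\kappa$ raise the degree, induction on the degree reduces $\eta$ to a sum of such terms.

Work in the frame made from $\mathsf a$ and $\mathsf b$. By \eqref{eq:binom}, the connection matrix is a nilpotent matrix whose entries are rational combinations of Eisenstein differentials. Let $\Phi$ be the fundamental solution with $\CT\Phi=1$. The entries of both $\Phi$ and $\Phi^{-1}$ are rational combinations of iterated integrals of Eisenstein differentials. Let $\Psi$ be the primitive of $\Phi^{-1}\eta$ with $\CT\Psi=0$. Its entries are rational combinations of the $I(\omega_0,\dots,\omega_r;z)$, with letters as in \eqref{eq:gens}.

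With the convention $\nabla1=-\eta$, the section $1+\Phi\Psi$ is a rational horizontal lift of $1$. Its cocycle $c$ is given by
\[\Psi(\gamma z)=\varrho(\gamma)\Psi(z)+c(\gamma),\]
where $\varrho$ is the monodromy of $P$. Thus $c(\gamma)=\CT\Psi(\gamma z)$. For $\gamma z=z+1$, its entries lie in $\Q[2\pi i]$. For $\gamma z=-1/z$, they are rational combinations of the numbers \eqref{eq:gens}. These two matrices generate $\SL_2(\Z)$, so (a) and the cocycle relation complete the proof.
\end{proof}

\subsection{Eisenstein connections on arbitrary cells}\label{subsec:eiscells}

Let $\mathcal E(Y)$ consist of the $V\in\mathcal C(Y)$ such that $(V|_Z)_0\in\mathcal E$ for every morphism $Z\to Y$ from an elliptic cell of dimension one. These are Tannakian subcategories, and pullbacks preserve them. If $Y$ is rational, then $\mathcal E(Y)=\mathcal C(Y)$.

\begin{proposition}\label{prop:lattice}
For $V\in\mathcal E(Y)$, all transports between base points have entries in $\mathscr Z$. In other words, $\mathbb V$ contains a local system $\mathbb V_{\mathscr Z}$ with stalk $V_b\otimes\mathscr Z$ at every base point $b$.
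\end{proposition}

\begin{proof}
We argue by induction on $d$. For $d\le1$, it suffices by \eqref{eq:transport} to treat $V_0$. On a point there is nothing to prove, and on $X_1$ we use Lemma~\ref{lm:one}(a). On $\Mb_{0,4}=\mathbb P^1$, the connection $V_0$ is an iterated extension of trivial ones. So its bundle is trivial, and $\nabla_0=d-e_0\frac{dx}x-e_1\frac{dx}{x-1}$ with jointly nilpotent rational matrices $e_0,e_1$. Its transports between the unit tangent vectors at $0,1,\infty$ are products of Drinfeld associators and of exponentials of $\pi i$ times residues. Their entries lie in $\mathscr Z$ \cite{Deligne,DG}.

Let $d\ge2$. The boundary $\partial$ of $Y^{\log}$ is covered by the images of the spaces $Y'^{\log}$, where $Y'$ has one more framed node. By induction, each of them carries a local system of $\mathscr Z$-lattices. A point of $\partial$ lying on two branches comes from a cell in which both nodes are framed. That cell has a base point, so the two lattices agree. We obtain a local system of lattices on $\partial$.

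It remains to show that every path between base points is homotopic to a path in $\partial$. Equivalently, the universal cover $\widetilde Y$ of $Y^{\log}$ must have connected boundary. Now $\widetilde Y$ is a contractible manifold of dimension $2d+p$, on which $\Gamma_Y$ acts properly and cocompactly. By Lefschetz duality,
\[\widetilde H_0(\partial\widetilde Y;\Q)=H_1(\widetilde Y,\partial\widetilde Y;\Q)=H_c^{2d+p-1}(\widetilde Y;\Q)=H^{2d+p-1}(\Gamma_Y,\Q\Gamma_Y).\]
The last group vanishes because $2d+p-1>d+p$.
\end{proof}

Write $\mathcal G=\mathcal G_{X_1}$, and let $\mathcal N\subset\mathcal G$ be the kernel of the action on $\mathcal E$. Let $Y$ be an elliptic cell, and let $\mathcal N_Y\subset\mathcal G_Y$ be the kernel of the action on $\mathcal E(Y)$. For each $Z\to Y$ as above, the functor $V\mapsto(V|_Z)_0$ takes $\pr^*U$ to $U$. It therefore defines, up to conjugacy, a section $s_Z$ of $\mathcal G_Y\to\mathcal G$. By definition, $\mathcal N_Y$ is the closed normal subgroup generated by the $s_Z(\mathcal N)$.

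\begin{proposition}\label{prop:sep}
The kernel $\mathcal K$ of $\mathcal G_Y\to\mathcal G$ meets $\mathcal N_Y$ trivially.
\end{proposition}

\begin{proof}
We may work over $\C$ and use Proposition~\ref{prop:good}(b). Let $\widehat\Gamma_i$ be the Tannaka group of the admissible representations of $\Gamma_i$. Then $\widehat\Gamma_\ell=\mathcal G_Y$ and $\widehat\Gamma_0=\mathcal G$. The kernel of $\widehat\Gamma_i\to\widehat\Gamma_{i-1}$ is the Zariski closure $\overline F_i$ of $F_i$. It is pro-unipotent, so it is a quotient of the Malcev completion of $F_i$.

It suffices to find, for each $i$, admissible representations of $\Gamma_i$ that are killed by $\mathcal N_Y$ and jointly faithful on $\overline F_i$. Indeed, an element of $\mathcal K\cap\mathcal N_Y$ then has trivial image in $\widehat\Gamma_0,\widehat\Gamma_1,\dots,\widehat\Gamma_\ell$ in turn. To check that $\mathcal N_Y$ kills a representation $\rho$, we must check that $\mathcal N$ kills $(\rho|_{B_3})_0$ for each $Z$.

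Suppose first that $F_i$ comes from a circle. The Chern class of this circle bundle is torsion. This is because cotangent lines are trivial on $\mathcal M_{0,a}$, and are isomorphic to the Hodge line on $\mathcal M_{1,b}$. So there is a homomorphism $\chi:\Gamma_i\to\C$ that is nonzero on $F_i$. Take $\rho=\left(\begin{smallmatrix}1&\chi\\0&1\end{smallmatrix}\right)$. Then $(\rho|_{B_3})_0$ is trivial.

Otherwise $F_i$ is free of rank at least $2$. Let $\Gamma_i$ act by conjugation on the nilpotent quotients of the Malcev Lie algebra $\mathfrak f$ of $F_i$. These representations are admissible. They are jointly faithful on $\overline F_i$, because $\mathfrak f$ has trivial centre.

If $F_i$ comes from a rational component, then $B_3$ acts trivially on it. If it comes from the elliptic component, then $F_i$ is the fundamental group of a punctured torus, and $B_3$ acts through mapping classes supported in a copy of $\mathbb T$. This copy contains neither the punctures nor the base point. By van Kampen's theorem, $F_i$ is generated by the image of $\pi_1(\mathbb T)$ together with loops outside $\mathbb T$, and $B_3$ fixes the latter. By (K2), $\mathfrak f_0$ is then topologically generated by the image of $\mathfrak p$ and by invariant elements. The group $\mathcal N$ acts on $\mathfrak f_0$ by Lie automorphisms that fix all these generators. So it acts trivially.
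\end{proof}

\subsection{Resolutions and the comparison of periods}\label{subsec:proof}

\begin{proposition}\label{prop:res}
There are resolutions $\mathcal O\to\mathcal R_Y^\bullet$ in $\Ind\mathcal C(Y)$, functorial in the cell $Y$, with the following properties.
\begin{enumerate}
\item[(a)] The complex $\mathsf C_Y^\bullet$ of global horizontal sections of $\mathcal R_Y^\bullet$ over $\Q$ computes $H^*_{\dR}(Y)$.
\item[(b)] The complex of local systems attached to $\mathcal R_Y^\bullet$ has a functorial subcomplex $\mathbb M_Y^\bullet$ that resolves the constant sheaf $\mathscr M$, and whose global sections contain $\mathsf C_Y^\bullet$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take the tensor product of two resolutions.

For the first, fix a finite set of base points of $X$ that contains each of them up to isomorphism. Let $\Sigma_Y$ be the set of their lifts to $Y$. Define $\mathcal A_Y\in\Ind\mathcal E(Y)$ by
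\[\Hom(V,\mathcal A_Y)=\prod_{b\in\Sigma_Y}V_b^\vee\qquad(V\in\mathcal E(Y)).\]
This is a sum of regular representations, so it is injective in $\Ind\mathcal E(Y)$. The element $(1,\dots,1)$ gives an embedding $1:\mathcal O\to\mathcal A_Y$. A morphism $\phi:Y'\to Y$ maps $\Sigma_{Y'}$ to $\Sigma_Y$. The universal functionals on the fibres of $\mathcal A_Y$ then define a map $\phi^*\mathcal A_Y\to\mathcal A_{Y'}$, compatible with $1$ and with composition.

Put $\mathcal B_Y^m=\mathcal A_Y^{\otimes(m+1)}$, with the alternating sum of the insertions of $1$ as differential. On a fibre, any functional taking $1$ to $1$ provides a contracting homotopy. So $\mathcal B_Y^\bullet$ is a functorial resolution of $\mathcal O$ by injective objects of $\Ind\mathcal E(Y)$.

For the second, let $J^0\in\Ind\mathcal C(X_1)$ be the regular representation of $\mathcal G$, and let $J^1=J^0/\mathcal O$. Both are injective, since $H^2(\mathcal G,-)=0$ by Proposition~\ref{prop:good}(a) and \eqref{eq:comp}. Let $K^1=(J^1)^{\mathcal N}$, and let $K^0$ be its preimage in $J^0$. Then
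\begin{align}\label{eq:K}
0\to\mathcal O\to K^0\to K^1\to0,\qquad K^1\in\Ind\mathcal E,\qquad(J^i)^{\mathcal N}\subset K^i.
\end{align}

If some plain node of $Y$ is non-separating, put $\mathcal R_Y^\bullet=\mathcal B_Y^\bullet$. Otherwise put $\mathcal R_Y^\bullet=\mathcal B_Y^\bullet\otimes\pr^*K^\bullet$. For a morphism $Y'\to Y$, every plain node of $Y'$ is plain in $Y$. So these resolutions are functorial, using the inclusion $\mathcal O\to K^0$ where needed.

(a) If $Y$ is rational, each term of $\mathcal R_Y^\bullet$ is injective in $\Ind\mathcal C(Y)$, and Proposition~\ref{prop:good}(a) applies.

Let $Y$ be elliptic. By Proposition~\ref{prop:sep}, $\mathcal K$ embeds as a closed normal subgroup of $\mathcal G_Y/\mathcal N_Y$. The restriction of an injective module to a closed normal subgroup is injective, so $H^{>0}(\mathcal K,\mathcal B_Y^m)=0$. Moreover $(\mathcal B_Y^m)^{\mathcal K}\otimes J^i$ is an injective $\mathcal G$-module. By the Hochschild--Serre spectral sequence, $\mathcal B_Y^m\otimes\pr^*J^i$ has no higher $\mathcal G_Y$-cohomology. Hence the horizontal sections of $\mathcal B_Y^\bullet\otimes\pr^*J^\bullet$ compute $H^*_{\dR}(Y)$.

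Any such section is fixed by $s_Z(\mathcal N)$, which acts trivially on $\mathcal B_Y^m$. So it lies in $\mathcal B_Y^m\otimes\pr^*(J^i)^{\mathcal N}$, and thus in $\mathcal R_Y^\bullet$ by \eqref{eq:K}. This proves (a).

(b) Apply Lemma~\ref{lm:one} to the duals of the finite-dimensional subextensions of \eqref{eq:K}. It shows that the subgroups
\[\mathscr M\cdot1+\mathscr Z\cdot K_b^0\subset K_b^0\otimes\C\]
are preserved by transport between base points of $X_1$. They form a local system $\mathbb L^0$ of $\mathscr Z$-modules. With $\mathbb L^1=\mathbb K^1_{\mathscr Z}$, the sequence $0\to\mathscr M\to\mathbb L^0\to\mathbb L^1\to0$ is exact.

Proposition~\ref{prop:lattice} provides lattices $\mathbb B^\bullet_{Y,\mathscr Z}$. In the two cases above, put respectively
\[\mathbb M_Y^\bullet=\mathbb B^\bullet_{Y,\mathscr Z}\otimes_{\mathscr Z}\mathscr M\qquad\text{and}\qquad\mathbb M_Y^\bullet=\mathbb B^\bullet_{Y,\mathscr Z}\otimes_{\mathscr Z}\pr^*\mathbb L^\bullet.\]
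The stalk at a base point is $\mathcal B^\bullet_{Y,b}\otimes_\Q\mathscr M$ or $\mathcal B^\bullet_{Y,b}\otimes_\Q\mathbb L^\bullet_b$. It resolves $\mathscr M$ and contains all rational vectors. An element of $\mathsf C_Y^\bullet$ is rational at a base point, so it is a global section of $\mathbb M_Y^\bullet$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $C$ be the union of the boundary divisors that lie in neither $A$ nor $B$. We keep only the cells whose framed nodes define branches of $B\cup C$ and whose plain nodes define branches of $C$.

Given complexes $\mathsf K_Y$ that are contravariant in $Y$, form a double complex as follows. Its $p$-th column is the part of $\bigoplus_r\bigoplus_{Y\subset D^{p,r}}\mathsf K_Y$ that is alternating in the framed nodes and symmetric in the plain ones. Its horizontal differential is
\[\sum_i(-1)^i(\mathrm{fg}_i^*-\mathrm{pl}_i^*),\]
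where $\mathrm{fg}_i$ forgets the $i$-th framed node and $\mathrm{pl}_i$ makes it plain. The term $\mathrm{pl}_i^*$ is omitted unless that node defines a branch of $C$. Write $\Tot\mathsf K$ for the total complex. There are finitely many columns, so $\Tot$ preserves quasi-isomorphisms. We compute derived direct images with canonical flasque resolutions, which makes them strictly functorial.

Apply this to the direct images on $X$ of the $\Omega_Y^\bullet$. Locally, the result is an external product with one factor for each coordinate. For a coordinate $t$ that cuts out a branch of $A$, $B$ or $C$, the factor is respectively
\[\Omega^\bullet(\log0),\qquad\big[\Omega^\bullet(\log0)\to\Omega^\bullet(\log0)|_0\big],\qquad\big[\Omega^\bullet(\log0)\oplus\Q_0\to\Omega^\bullet(\log0)|_0\big].\]
These resolve $\Omega^\bullet(\log0)$, $t\,\Omega^\bullet(\log0)$ and $\Omega^\bullet$. So the total complex resolves $\Omega_X^\bullet(\log(A+B))(-B)$, which computes the de Rham cohomology of the pair.

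Next apply it to the derived direct images of a constant sheaf of $\Q$-vector spaces $R$ on the $Y^{\log}$. The three factors now describe the real blow-up of a disc at its centre, this blow-up relative to the exceptional circle, and the disc recovered by collapsing that circle. So the total complex is $j_{B!}Rj_{A*}R$, where $j_A$ and $j_B$ are the open immersions that remove $A$ and $B$. It computes the Betti cohomology of the pair with coefficients in $R$.

By adjunction, an automorphism of $j_{B!}Rj_{A*}\C$ is determined by its restriction to $\mathcal M_{1,n}$. Therefore the cellwise comparisons \eqref{eq:KN} assemble into the period isomorphism of the pair.

Now let $\xi$ be a de Rham class over $\Q$. By Proposition~\ref{prop:res}(a), it is represented by a cocycle $c$ of $\Tot\mathsf C$. The components of $c$ are horizontal, so they define the same element of the middle term of \eqref{eq:KN} whether they enter from the left or from the right. Hence the Betti class of $\xi$ is represented by the same $c$, viewed as a family of sections of local systems. By Proposition~\ref{prop:res}(b), this class comes from the cohomology of the pair with coefficients in $\mathscr M$. Its value on every rational cycle therefore lies in $\mathscr M$.

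(b) An $n$-form is closed and restricts to zero on $B$. So it defines a relative de Rham class, to which (a) applies.
\end{proof}

\section{Infinite series involving $\binom{2k}k^{\mathscr N}$ and harmonic numbers}\label{sec:sums}

We first strip the harmonic numbers from $S$, and then study the hypergeometric equation that remains. Put $N=|\mathscr N|$, $\theta=T\frac d{dT}$, $h_k=\big[4^{-k}\binom{2k}k\big]^{\mathscr N}$ and $F=\sum_{k\ge0}h_kT^k$. Then $LF$ is constant, where
\begin{align}
L=\begin{cases}\theta^N-T(\theta+\frac12)^N&\text{if }\mathscr N\ge0,\\[2pt](\theta-\frac12)^N-T(\theta+1)^N&\text{if }\mathscr N<0.\end{cases}
\end{align}
For $N\ge1$, we recall from \cite[\S\S2--3]{BH} that $L$ is irreducible. Its monodromy at $0$ has a single Jordan block, and its monodromy $g$ at $1$ satisfies $\operatorname{rank}(g-1)=1$.

Let $\mathcal W_w$ be the $\C(k)$-span of the products of harmonic numbers $\mathsf H_k^{(r)},\mathsf H_{2k}^{(r)}$ of total order at most $w$, viewed as sequences for large $k$. If $P$ is such a product, then
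\begin{align}\label{eq:diff}
P(k+1)-P(k)\in\mathcal W_{w-1}.
\end{align}

\begin{lemma}\label{lm:strip}
If $N\ge2$, then $F$ is not rational, and it lies in the differential field generated by $S$ over $\C(T)$.
\end{lemma}

\begin{proof}
For $\mathscr N>0$, the irreducibility of $L$ shows that $F$ is not rational. For $\mathscr N<0$, this holds because infinitely many primes divide the denominators of the $h_k$.

Write $S=\sum h_kP(k)T^k$. By \eqref{eq:diff}, all composition factors of the difference module $\mathcal W_w$ are trivial. So the nonzero submodule spanned by the shifts of $P$ contains a nonzero constant sequence. After clearing denominators, we find polynomials $p_i$ and $p\ne0$ with
\[\sum_ip_i(k)\,h_{k+i}P(k+i)=p(k)\,h_k\qquad\text{for large }k.\]
Thus $p(\theta)F$ differs from $\sum_ip_i(\theta)(T^{-i}S)$ by a Laurent polynomial.

Modulo $\C(T)$, the series $F$ generates a simple differential module of rank $N$. The image of $p(\theta)F$ in this module is nonzero, since $p(\theta)$ is a product of first-order operators. So $p(\theta)F$ generates the module, and the lemma follows.
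\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
(a) For $N\le1$, the solutions of $L$ are algebraic. For $N=2$ and $N=3$, they are algebraic over a field generated by complete elliptic integrals. This follows from Legendre's equation and Clausen's formula, after integer shifts of the parameters and, for $\mathscr N<0$, the substitution $T\mapsto1/T$.

We treat $y=\sum h_kR(k)P(k)T^k$ by induction on the order $w$ of the product $P$. Here $R$ is any rational function with poles in $\frac12\Z$, and finitely many terms may be omitted. The factor $R$ is produced by applying polynomials in $\theta$ and solving equations $(\theta-a)u=v$ with $a\in\frac12\Z$. So we may take $R=1$. The coefficient of $T^{k+1}$ in $Ly$ is then a polynomial in $k$ times $h_k[P(k+1)-P(k)]$. By \eqref{eq:diff} and induction, $Ly$ has the required form. By variation of parameters, so does $y$.

(b) By Lemma~\ref{lm:strip}, it suffices to show that $F$ is not Eulerian. Let $V$ be the solution space of $L$. Let $E$ be the Picard--Vessiot field generated by $V$ and $F$, with Galois group $G$, and let $\overline G$ be the image of $G$ in $\mathrm{GL}(V)$. Since $gF-F\in V$ for all $g\in G$, the kernel of $G\to\overline G$ is abelian.

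The group $\overline G$ is irreducible, hence reductive. The derived group $H$ of its identity component contains a unipotent element with a single Jordan block. So $H$ acts irreducibly. It is also almost simple, because a unipotent operator on a nontrivial tensor product has more than one block.

We claim that $H$ has rank at least $2$. Otherwise $\overline G\subset\C^\times\cdot\Sym^{N-1}\SL_2$. Each element of the latter group either has a single Jordan block, or is diagonalizable with eigenvalues in geometric progression. For $N\ge4$, no such element has $\operatorname{rank}(g-1)=1$. Indeed, if $N-1$ terms of the progression equal $1$, then two consecutive terms do, and hence all do. This contradicts the monodromy at $T=1$.

Let $G'$ be the last term of the derived series of the identity component of $G$. It is connected, perfect and normal in $G$, and it maps onto $H$ with abelian kernel. So every homomorphism from $G'$ to a finite group, or to a subquotient of $\mathrm{GL}_2$, is trivial.

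Suppose that $F$ lies at the top of an Eulerian tower $\C(T)=K_0\subset\dots\subset K_m$. After enlarging the tower, each step is a finite Galois extension or a Picard--Vessiot extension of order at most two. By the Galois correspondence \cite{PS}, $\operatorname{Gal}(EK_{i+1}/K_{i+1})$ is a normal subgroup of $\operatorname{Gal}(EK_i/K_i)$, and the quotient is a quotient of $\operatorname{Gal}(K_{i+1}/K_i)$. Hence $G'\subset\operatorname{Gal}(EK_i/K_i)$ for all $i$, and $G'$ fixes $F$.

Being normal, $G'$ fixes every $gF$ with $g\in G$. Then $gF-F\in V^H=0$ for all $g$. So $F$ is rational, contrary to Lemma~\ref{lm:strip}.
\end{proof}

\section{Discussions and outlook}\label{sec:outlook}

\subsection{Refinements of Theorem~\ref{thm:main}}

In genus zero, only the analogues of rational cells occur, and the proof above recovers Brown's theorem except for his bound on the weight. Likewise, we have not bounded the length $r$ or the weights in \eqref{eq:gens} in terms of $n$.

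We also do not claim that every element of $\mathscr M$ occurs. The proof uses only those combinations of iterated Eisenstein integrals that appear in the KZB connection, and it would be interesting to know whether this smaller space is exactly the $\mathscr Z$-span of the periods. Finally, we have worked in level one. Constants such as Catalan's call for a version with level structure.

\subsection{What remains possible for $\mathscr N=\pm5,\pm7$}

Theorem~\ref{thm:sums}(b) concerns $S$ as a function of $T$. It does not exclude evaluations at isolated values of $T$, nor definite integrals in which $T$ is a parameter. For example, the moments of $\mathbf K\big(\sqrt{1-x}\big)$ and Clausen's formula give
\begin{align}
\sum_{k=0}^\infty\binom{2k}k^5\Big(\frac T{4^5}\Big)^k=\frac8{\pi^4}\int_0^1\mathbf K\big(\sqrt{1-x}\big)\Bigg[\mathbf K\Bigg(\sqrt{\frac{1-\sqrt{1-Tx}}2}\,\Bigg)\Bigg]^2\frac{dx}{\sqrt x}
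\end{align}
for $|T|<1$. The integrand involves two independently varying elliptic curves. Our theorem shows that this integral cannot be collapsed, identically in $T$, to iterated Eichler integrals in one modular variable.

\begin{thebibliography}{99}

\bibitem{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, \textit{Invent. Math.} \textbf{95} (1989), 325--354.

\bibitem{Br09} F. Brown, Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{42} (2009), 371--489.

\bibitem{MMV} F. Brown, Multiple modular values and the relative completion of the fundamental group of $\mathcal M_{1,1}$, arXiv:1407.5167.

\bibitem{BF} F. Brown and T. J. Fonseca, Single-valued periods of meromorphic modular forms and a motivic interpretation of the Gross--Zagier conjecture, arXiv:2508.04844.

\bibitem{BrHa} F. Brown and R. Hain, Algebraic de Rham theory for weakly holomorphic modular forms of level one, \textit{Algebra Number Theory} \textbf{12} (2018), 723--750.

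\bibitem{BL} F. Brown and A. Levin, Multiple elliptic polylogarithms, arXiv:1110.6917.

\bibitem{CEE} D. Calaque, B. Enriquez and P. Etingof, Universal KZB equations: the elliptic case, in \textit{Algebra, Arithmetic, and Geometry}, Progr. Math. \textbf{269}, Birkh\"auser, 2009, 165--266.

\bibitem{Deligne} P. Deligne, Le groupe fondamental de la droite projective moins trois points, in \textit{Galois Groups over $\Q$}, Springer, 1989, 79--297.

\bibitem{DG} P. Deligne and A. B. Goncharov, Groupes fondamentaux motiviques de Tate mixte, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{38} (2005), 1--56.

\bibitem{Enriquez} B. Enriquez, Elliptic associators, \textit{Selecta Math.} \textbf{20} (2014), 491--584.

\bibitem{GM} A. B. Goncharov and Yu. I. Manin, Multiple $\zeta$-motives and moduli spaces $\Mb_{0,n}$, \textit{Compos. Math.} \textbf{140} (2004), 1--14.

\bibitem{Esquisse} A. Grothendieck, Esquisse d'un programme, in \textit{Geometric Galois Actions} 1, Cambridge Univ. Press, 1997, 5--48.

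\bibitem{Hain16} R. Hain, The Hodge--de Rham theory of modular groups, in \textit{Recent Advances in Hodge Theory}, Cambridge Univ. Press, 2016, 422--514.

\bibitem{HainKZB} R. Hain, Notes on the universal elliptic KZB connection, \textit{Pure Appl. Math. Q.} \textbf{16} (2020), 229--312; arXiv:1309.0580.

\bibitem{HM} R. Hain and M. Matsumoto, Universal mixed elliptic motives, \textit{J. Inst. Math. Jussieu} \textbf{19} (2020), 663--766.

\bibitem{IKN} L. Illusie, K. Kato and C. Nakayama, Quasi-unipotent logarithmic Riemann--Hilbert correspondences, \textit{J. Math. Sci. Univ. Tokyo} \textbf{12} (2005), 1--66.

\bibitem{KN} K. Kato and C. Nakayama, Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\C$, \textit{Kodai Math. J.} \textbf{22} (1999), 161--186.

\bibitem{LR} A. Levin and G. Racinet, Towards multiple elliptic polylogarithms, arXiv:math/0703237.

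\bibitem{Manin} Yu. I. Manin, Iterated integrals of modular forms and noncommutative modular symbols, in \textit{Algebraic Geometry and Number Theory}, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 565--597.

\bibitem{PS} M. van der Put and M. F. Singer, \textit{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{Saad} A. Saad, Multiple zeta values and iterated Eisenstein integrals, arXiv:2009.09885.

\bibitem{Serre} J.-P. Serre, \textit{Galois Cohomology}, Springer, 1997.

\bibitem{Singer} M. F. Singer, Solving homogeneous linear differential equations in terms of second order linear differential equations, \textit{Amer. J. Math.} \textbf{107} (1985), 663--696.

\bibitem{SZ} Z.-W. Sun and Y. Zhou, Series involving central binomial coefficients and higher-order harmonic numbers, arXiv:2602.12091.

\bibitem{Tosi} R. Tosi, Periods of hyperplane arrangements and multiple polylogarithms, arXiv:2602.24126.

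\bibitem{Zhou} Y. Zhou, Sun's series via cyclotomic multiple zeta values, \textit{SIGMA} \textbf{19} (2023), 074.

\end{thebibliography}

\end{document}
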